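# Global well-posedness and the vanishing viscosity limit for the chemical flooding system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove global existence, uniqueness and continuous dependence for the chemical flooding system with adsorption. The data may be large and rough, and the saturation may vanish. The flow function need not be S-shaped or monotone in the concentration, and shocks are selected by the travelling wave criterion. When the flow function is monotone in the concentration, as in the standard polymer model, we also prove that the physical parabolic approximations converge to this solution, whatever the ratio of diffusion to capillarity.

## 1. Introduction

The saturation $s$ and concentration $c$ in a chemical flood satisfy

$$s_t+f(s,c)_x=0,\qquad (cs+a(c))_t+(cf(s,c))_x=0. \tag{1}$$

With capillarity and diffusion the model is

$$\begin{aligned}s_t+f_x&=\varepsilon_1(A(s,c)s_x)_x,\\ (cs+a(c))_t+(cf)_x&=\varepsilon_1(cA(s,c)s_x)_x+\varepsilon_2c_{xx}.\end{aligned} \tag{2}$$

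The characteristic speeds $f_s$ and $f/(s+a')$ can coincide. The theory of Bianchini and Bressan [2], which requires strict hyperbolicity and small variation, therefore does not apply.

### Previous results

- **Riemann problem.** Johansen and Winther [8] solved it for $f$ monotone in $c$. Without monotonicity there are undercompressive shocks that depend on $\kappa=\varepsilon_2/\varepsilon_1$ [1, 15]. Petrova and Rastegaev [12] classified the solutions for one change of monotonicity.
- **Existence.** Without adsorption, it was proved by Temple [17], and by Guerra and Shen [6] for $s_0\in L^\infty$, $c_0\in BV$. Compensated compactness gives subsequential viscous limits for systems of this type [11], but does not identify them.
- **Uniqueness without adsorption.** See Tveito and Winther [18] for regular $c_0$, and Klingenberg and Risebro [9].
- **Triangular systems.** Bressan, Guerra and Shen [3] obtained a unique limit with viscosity in one equation, and proposed applying this to (1) in Lagrangian coordinates. As noted in [6], this needs $s$ bounded below and is not equivalent to the Cauchy problem for (1).
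- **Uniqueness with adsorption.** The best results for the travelling wave criterion are those of Rastegaev and Matveenko [14] and Petrova and Rastegaev [12]. They give uniqueness among piecewise $C^1$ solutions with locally finitely many shocks ("W-solutions"). They give neither existence for general data nor convergence of (2).

### Results

We assume the following.

- **(H1)** $f\in C^1([0,1]^2)$, $f_s\ge0$, $f(0,c)=0$, $f(1,c)=1$, and $f>0$ for $s>0$.
- **(H2)** $\log f(e^r,c)$ is uniformly continuous on $(-\infty,0]\times[0,1]$.
- **(H3)** $a\in C^2([0,1])$, $a'>0>a''$, and $A$ is positive and Lipschitz.

Condition (H2) replaces the convexity near $s=0$ assumed in [12]. It holds if $f/s^m$ extends to a positive continuous function for some $m$. In particular it holds if $f\in C^2$ and $f_s(0,c)=0<f_{ss}(0,c)$. We extend $f$ and $A$ to be constant in $s$ for $s\le0$ and for $s\ge1$.

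The data are measurable functions $s_0,c_0:\mathbb R\to[0,1]$. Call $x$ *dry* if $\int_{x-\ell}^xs_0=o(\ell)$ as $\ell\downarrow0$. Our only condition on the data is:

- **(D)** $c_0$ has one-sided limits at every dry point.

Thus $s_0$ is arbitrary if $c_0\in BV_{loc}$, and $c_0$ is arbitrary if $s_0$ is locally bounded away from zero.

We say that data $(s_0^n,c_0^n)$ *converge* to $(s_0,c_0)$ if they converge in $L^1_{loc}$ and, whenever $x_n\to x$ with $x$ dry, all limit points of $c_0^n(x_n)$ lie between $c_0(x-)$ and $c_0(x+)$. Mollifications converge in this sense.

Admissible solutions are defined in Section 3. Proposition 7 shows that the definition expresses the travelling wave criterion, and that W-solutions are admissible.

**Theorem 1.** *Fix $\kappa>0$. For all data satisfying (D), system (1) has exactly one admissible solution on $\mathbb R\times[0,\infty)$. If such data converge, the corresponding solutions satisfy*

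$$c^n\to c\ \text{ in }L^1_{loc},\qquad s^n(\cdot,t)\overset{*}{\rightharpoonup}s(\cdot,t)\ \text{ locally uniformly in }t. \tag{3}$$

*Existence and uniqueness also hold for the injection problem on $x>0$, with measurable boundary data $s_b>0$ and $c_b$.*

The second theorem uses one more condition.

- **(M)** For every jump $c^->c^+$ of the function $\zeta$ of Section 2, $f$ is monotone in $c$ on $[0,1]\times[c^+,c^-]$.

The function $\zeta$ is the concentration in Lagrangian coordinates and is given explicitly by the data. Condition (M) holds for all data if $f$ is monotone in $c$. It holds for all $f$ if $c_0$ is nondecreasing, since then $\zeta$ has no jumps.

**Theorem 2.** *Let $(s^n,c^n)$ be classical solutions of (2), each with values in $[0,1]^2$ and with bounded derivatives on bounded time intervals. Let $\varepsilon_1,\varepsilon_2\downarrow0$ at arbitrary rates, and let the data converge to data satisfying (D) and (M). Then the whole sequence converges to the admissible solution in the sense (3).*

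*If also the $c_0^n$ have uniformly bounded variation and no $f(\cdot,c)$ is affine on a subinterval of $[0,1]$, then $s^n\to s$ in $L^1_{loc}$.*

Theorem 1 includes the Riemann problem with $s_L=0$, whose uniqueness was left open in [12]. We do not prove convergence of (2) when (M) fails. In that case our proof shows that every limit point is a weak solution satisfying all admissibility conditions except possibly those on wedges.

### Method

We use the Lagrangian splitting of [13, 19] only to compute $c$. The potential of $s$ then solves a Hamilton–Jacobi equation in a discontinuous medium, a point of view also used in [3]. We treat it with Ishii's inequalities and Perron's method [7]. The slope argument in Section 5 adapts the junction argument of Lions and Souganidis [10], and the ordering of profiles is inspired by [1, 12].

Two ingredients are new. The first is a comparison principle that allows infinitely many shocks and zero saturation. The second is an estimate that excludes thin spikes of $c$ in (2). Such spikes are invisible in $L^1$, but could throttle the flow and change the limit.

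We write $\lesssim$ for inequality up to a constant, $f_{\min}=\min_cf$ and $f_{\max}=\max_cf$. By (H2), $f_{\max}\le M_0f_{\min}$ for some $M_0$. Let $L$ be the Lipschitz constant of $f$.

## 2. The concentration

A pair $(s,c)$ with values in $[0,1]^2$ is a weak solution of the Cauchy problem exactly when there are Lipschitz potentials $u,\psi$ with

$$du=f\,dt-s\,dx,\qquad d\psi=c\,du-a(c)\,dx,$$

and initial values

$$u_0(x)=-\int_0^xs_0,\qquad \psi_0(x)=-\int_0^x(c_0s_0+a(c_0)).$$

Thus $u$ belongs to the class $\mathcal L$ of Lipschitz functions with $u(\cdot,0)=u_0$ and $-1\le u_x\le0\le u_t\le1$. In the $(x,p)$ plane, the graph of $u(\cdot,t)$ starts at the curve $\Gamma(y)=(y,u_0(y))$ and moves up into $D=\{p>u_0(x)\}$.

Put

$$\Lambda(x,p)=\min_{0\le k\le1}\,(kp-a(k)x).$$

This function is homogeneous and superadditive. On $\{x>0\}\cup\{p>0\}$ the minimizer $\hat k$ is unique. It equals $(a')^{-1}(p/x)$ in the sector $a'(1)x\le p\le a'(0)x$, equals $0$ above the sector, and equals $1$ below it. On this set,

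$$\nabla\Lambda=(-a(\hat k),\hat k),\qquad |\nabla\hat k|\lesssim(|x|+|p|)^{-1}.$$

For $P\in D$ define the Lax–Oleinik function

$$Z(P)=\max_y\,[\psi_0(y)+\Lambda(P-\Gamma(y))]. \tag{4}$$

The $y$-derivative of the bracket is

$$(\hat k-c_0)s_0+a(\hat k)-a(c_0), \tag{5}$$

which has the sign and size of $\hat k-c_0$. The value $\hat k$ decreases from $1$ to $0$ as $y$ crosses the compact interval $J(P)$ on which $P-\Gamma(y)$ lies in the sector. So the maximum is attained in $J(P)$.

Let $K(P)$ be the set of values of $\hat k$ at these maximizers. The corresponding segments from $\Gamma$ to $P$ are the *characteristics* of $P$. Set

$$\zeta^-=\max K,\qquad \zeta^+=\min K,\qquad I=[\zeta^+,\zeta^-].$$

Call $P\in D$ a *jump point* if $\zeta^->\zeta^+$. Otherwise write $\zeta$ for the common value. On $\Gamma$ put $\zeta=c_0$, and let $I$ be the interval between the essential lower and upper limits of $c_0$.

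For $c^->c^+$ write

$$h=h(c^-,c^+)=\frac{a(c^-)-a(c^+)}{c^--c^+}.$$

For small $\eta>0$, an *$\eta$-chart* with states $c^\pm$ is an open rectangle $B\subset D$ and a Lipschitz curve $p=\sigma(x)$ with $|\sigma'-h|\le\eta$, such that in $B$:

- $I$ is within $\eta$ of $c^-$ above the curve, and within $\eta$ of $c^+$ below it;
- on the curve, $|\zeta^\pm-c^\pm|\le\eta$, and $\sigma'=h(\zeta^-,\zeta^+)$ for a.e. $x$.

**Lemma 3.**

(a) *$Z$ is Lipschitz, extends by $\psi_0$ to $\Gamma$, and is locally semiconvex in $D$. Off the jump points, $\nabla Z=(-a(\zeta),\zeta)$. Hence $\zeta$ is an entropy solution of $\zeta_x+a(\zeta)_p=0$ in $D$.*

(b) *$K$ is upper semicontinuous on $D$, and $I$ on $\overline D$. This holds jointly with convergence of the data at points of $D$ and, for $I$, at dry points of $\Gamma$.*

(c) *If $x_0$ is dry, $I(x,p)$ shrinks to $c_0(x_0+)$ as $(x,p)\to\Gamma(x_0)$ with $x>x_0$ and $p\le u_0(x_0)$. For a.e. $x$, $\zeta^\pm(x,p)\to c_0(x)$ as $p\downarrow u_0(x)$.*

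(d) *Along a continuous nonincreasing graph in $D$, $\zeta$ has left limit $\zeta^-$ and right limit $\zeta^+$. Such a graph contains at most countably many jump points.*

(e) *Let $P=(x_0,p_0)$ be a jump point, $c^\pm=\zeta^\pm(P)$ and $\eta>0$. There are a rectangle $B\ni P$ and a curve $\sigma$ through $P$ such that $(B\cap\{x>x_0\},\sigma)$ is an $\eta$-chart.*

*For all but countably many jump points, called regular, $(B,\sigma)$ is itself an $\eta$-chart and $\sigma'(x_0)=h$. At a regular point, converging data have $\eta$-charts $(B,\sigma_n)$ for large $n$, with $\sigma_n\to\sigma$ uniformly.*

*Proof.* (a) Locally, $Z$ is a maximum of uniformly $C^{1,1}$ functions with bounded gradients $(-a(\hat k),\hat k)$. Semiconvexity gives Oleinik's one-sided entropy condition. The boundary values follow because $J(P)$ shrinks to $x$ as $P\to\Gamma(x)$.

(b), (c) In $D$, maximizers converge to maximizers. By (5), $I(P)$ lies between the essential bounds of $c_0$ on $J(P)$. Also $J(P)\subset(x_0,x)$ when $p\le u_0(x_0)$. This proves (b) and the first part of (c).

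If $p=u_0(x)+\theta$, then $J(P)$ lies within $O(\theta)$ of $x$ and $|d\hat k/dy|\lesssim1/\theta$. Suppose $x$ is a Lebesgue point of $c_0$ and $\hat k$ differs from $c_0(x)$ by a fixed amount. Then, for small $\theta$, (5) shows that moving $y$ by a small multiple of $\theta$ increases the bracket. This proves the second part.

(d) Let $P'$ be interior to a characteristic of $P$ with value $k$, and let $\Gamma(y')$ be the foot of any characteristic of $P'$. Then

$$Z(P)\le\psi_0(y')+\Lambda(P'-\Gamma(y'))+\Lambda(P-P')\le\psi_0(y')+\Lambda(P-\Gamma(y'))\le Z(P).$$

Equality forces $K(P')=\{k\}$, so characteristics do not cross. Together with (b), this shows that $K$ tends to $\zeta^-(P)$ as $P$ is approached from the closed upper left quadrant, and to $\zeta^+(P)$ from the closed lower right quadrant. A function with one-sided limits has at most countably many jumps.

(e) If $P'$ is near $P$ and to its right, each characteristic of $P'$ meets the line $x=x_0$ near $P$, but not at $P$. By the previous paragraph, its value is near $c^-$ or $c^+$.

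Call $P$ regular if $K(P)=\{c^-,c^+\}$. Then, by (b), the same conclusion holds for all $P'$ near $P$ and for nearby data. At other jump points the semiconvex function $Z$ has a two-dimensional subdifferential, so these points are countable.

Let $Z^\pm$ be the maximum in (4) over a short interval around the foot of the characteristic $c^\pm$. In the regions just described, $Z=\max(Z^-,Z^+)$. The gradient of $Z^--Z^+$ is close to $(c^--c^+)(-h,1)$, so its zero set is a Lipschitz graph $\sigma$ with slope close to $h$.

Wherever $\sigma$ and $Z(x,\sigma(x))$ are differentiable, the derivative of the latter equals $k\sigma'-a(k)$ for both $k=\zeta^\pm$. Hence $\sigma'=h(\zeta^-,\zeta^+)$. At a regular point, $\nabla Z^\pm$ are continuous, so $\sigma'(x_0)=h$. Finally, $Z^\pm$ converge uniformly when the data converge. ∎

The entropy inequalities for $c$ are

$$\partial_t\big(s|c-k|+|a(c)-a(k)|\big)+\partial_x\big(f|c-k|\big)\le0\quad\text{in }t>0,\qquad k\in[0,1]. \tag{6}$$

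**Proposition 4.** *Suppose $(s,c)$ solves the first equation of (1), with potential $u\in\mathcal L$. It is a weak solution of the Cauchy problem satisfying (6) if and only if $c=\zeta(x,u)$ a.e. In that case $\psi=Z(x,u)$.*

*Proof.* Let $(s,c)$ be such a solution and fix $T$. Since $0\le\psi_t\le u_t$, we have $\psi=\tilde Z(x,u)$, where $\tilde Z$ is Lipschitz in $p$ and along the graphs of $u$. So it is locally Lipschitz in $D_T=\{u_0(x)<p<u(x,T)\}$.

The map $(x,t)\mapsto(x,u)$ sends $u_t\,dx\,dt$ to Lebesgue measure. The chain rule therefore gives $\nabla\tilde Z=(-a(\tilde\zeta),\tilde\zeta)$, where $\tilde\zeta(x,u)=c$ a.e. on $\{u_t>0\}$. Testing (6) with $\chi(x,u)$, $\chi\in C_c^\infty(D_T)$, gives Kružkov's inequalities for $\tilde\zeta$.

Let $P\in D_T$. Since $\nabla\tilde Z\cdot e\ge\Lambda(e)$ for every vector $e$, integration along a characteristic of $P$ gives $\tilde Z(P)\ge Z(P)$.

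For the reverse inequality we use backward characteristics [5, Ch. 11]. For an entropy solution with strictly concave flux, every point is the end of a backward segment of slope $a'(k)$ which extends to the boundary and on which both traces equal $k$. Here the segment must end on $\Gamma$, and integration along it gives $\tilde Z(P)\le Z(P)$.

Thus $\psi=Z(x,u)$. Differentiating in $x$ gives $cs+a(c)=\zeta s+a(\zeta)$, so $c=\zeta(x,u)$.

Conversely, let $c=\zeta(x,u)$. Then $\psi=Z(x,u)$ has the required differential. This follows from Lemma 3(a),(d) on $\{u>u_0\}$, and from $\psi=\psi_0$ on $\{u=u_0\}$.

Let $E,G$ be mollifications of $|\zeta-k|$ and $|a(\zeta)-a(k)|$, evaluated at $(x,u+\theta)$ with $\theta>0$. Then

$$\partial_t(sE+G)+\partial_x(u_tE)=u_t(E_x+G_p)\le0.$$

Remove the mollification and then let $\theta\downarrow0$, using Lemma 3(b)–(d). This gives (6). ∎

So at points of $D$, the values $\zeta^\pm(x,u(x,t))$ are the traces $c(x\pm,t)$.

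## 3. Admissible solutions

Let $c^->c^+$ and $g(k)=a(k)-a(c^+)-h(k-c^+)$. In the variable $z=v(x-vt)/\varepsilon_1$, a travelling wave $(S,C)$ of (2) with speed $v>0$ solves

$$\kappa C'=-g(C),\qquad \mathcal E[S]:=v\big(S+h+A(S,C)S'\big)-f(S,C)=0. \tag{7}$$

We fix $C$ by $C(0)=(c^-+c^+)/2$. It decreases from $c^-$ to $c^+$, converges exponentially at both ends, and depends continuously on $c^\pm$ in the uniform norm.

Let $u\in\mathcal L$, $t_0>0$ and $P=(x_0,u(x_0,t_0))$. A function $\omega$ is an *upper jet* at $(x_0,t_0)$ if

$$u(x_0+x,t_0+t)-u(x_0,t_0)\le\omega(x,t)+o(|x|+|t|).$$

*Lower jets* satisfy the reverse inequality, and a *tangent* satisfies both. We use two kinds of jets.

- The *plane* $(r,q)$ is $\omega=qt-rx$. It is *fast* if $q>f(r,k)$ for all $k\in I(P)$, and *slow* if $q<f(r,k)$ for all $k\in I(P)$.
- At a jump point, with $c^\pm=\zeta^\pm(P)$, the *wedge* $(r^-,r^+,v)$ is
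$$\omega=hvt-r^\pm(x-vt)\quad\text{for }\pm(x-vt)\ge0,$$
where $v>0$ and $r^\pm>-h$. It is *fast* if some Lipschitz $S$, equal to $r^\pm$ near $\pm\infty$, has $\operatorname{ess\,inf}\mathcal E[S]>0$. It is *slow* if some such $S$ has $\operatorname{ess\,sup}\mathcal E[S]<0$.

Both properties of wedges are open in $(r^\pm,v,c^\pm,h)$, where $h$ is treated as an independent parameter in $\mathcal E$. Increasing $v$ preserves fastness, and decreasing $v$ preserves slowness. A fast wedge has $v(r^\pm+h)>f(r^\pm,c^\pm)$. A slow wedge satisfies the reverse inequalities, so $r^\pm>0$.

**Definition 5.** A function $u\in\mathcal L$ is a *subsolution* if, for a.e. $t>0$, it has no fast upper jet at any point $(x,t)$. It is a *supersolution* if, for a.e. $t>0$, it has no slow lower jet at any $(x,t)$. A weak solution of (1) is *admissible* if it satisfies (6) and its potential is both a subsolution and a supersolution.

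The conditions on planes then hold at every $t>0$. Indeed, suppose $u-\varphi$ has a strict local maximum at $(x_0,t_0)$, where $\varphi\in C^1$ has a fast tangent. The Lipschitz function $m(t)=\max_{|x-x_0|\le\rho}(u-\varphi)$ has $m'>0$ on a set of positive measure arbitrarily near $t_0$. At those times $(-\varphi_x,\varphi_t+m')$ is a fast upper jet, a contradiction. Lower jets are treated in the same way.

So the plane conditions are Ishii's viscosity inequalities

$$\min_{k\in I(x,u)}f(-u_x,k)\le u_t\le\max_{k\in I(x,u)}f(-u_x,k). \tag{8}$$

**Lemma 6.** *Suppose $u$ has one of the following tangents at a point:*

- *a plane $(s,q)$ with $q\le f(s,k)$ for all $k\in I(P)$;*
- *a wedge $(s^-,s^+,v)$ admitting a Lipschitz $S$ with $S(\pm\infty)=s^\pm$ and $\mathcal E[S]\le0$.*

*Then $u$ has no fast upper jet there. With the inequalities reversed, it has no slow lower jet.*

*Proof.* An upper jet lies above the tangent. Two ordered planes coincide. A plane $(r,q)$ comparable with a wedge agrees with it on the line $x=vt$, so it is the wedge $(r,r,v)$ with constant profile. Two ordered wedges have the same speed, because $\omega-hx$ has the sign of $vt-x$.

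A fast upper jet therefore has speed $v$ and a profile $R$ with $R(-\infty)\ge s^-$ and $R(+\infty)\le s^+$. By (7), $(R-S)'\ge b-M|R-S|$ for some $b,M>0$. Hence $R-S\ge b/(2M)$ for large $z$, a contradiction. The other case is symmetric. ∎

**Proposition 7.**

(a) *A piecewise $C^1$ weak solution with locally finitely many jump curves, all of whose jumps have travelling wave profiles for (2), is admissible.*

(b) *Conversely, an admissible solution has the following property for a.e. $t$. Suppose $u$ is tangent to a wedge $(s^-,s^+,v)$ with $f(s^\pm,c^\pm)=v(s^\pm+h)$. Then there is a travelling wave of speed $v$ from some $(m^-,c^-)$ to some $(m^+,c^+)$. The jumps $s^-\to m^-$ and $m^+\to s^+$ are trivial or are Oleinik shocks of the same speed.*

*Proof.* (a) A profile with $c^-\ne c^+$ has $c^->c^+$, $v>0$ and $s^\pm>0$, so the shock lies in $\{u>u_0\}$. Its contribution to (6) is $-2vg(k)\le0$ for $k\in[c^+,c^-]$, and zero for other $k$. Smooth regions and the other jumps contribute nothing. So Proposition 4 applies.

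Lemma 6 handles the shocks of $c$. At a shock of $s$ alone, (8) follows from Oleinik's chord condition. Elsewhere $u$ is differentiable and $u_t=f(s,c)$.

(b) Write $\mathcal E[S]=0$ as $S'=F(S,z)$, and let $F^\pm=F(\cdot,\pm\infty)$. Then $F^\pm(s^\pm)=0$. By shooting, for each $N\ge1$ there is a constant $\mu_N$ for which

$$S_N'=F(S_N,z)+\mu_N,\qquad S_N(\pm N)=s^\pm$$

has a solution. The $\mu_N$ are bounded, since otherwise $S_N$ would leave $[0,1]$ and not return. The $S_N$ are then bounded too.

Suppose $\mu_N\to\mu\ne0$ along a subsequence. Moving inward from $\pm N$, the function $S_N$ reaches, monotonically and within a bounded distance, a value $r^\pm$ with $F^\pm(r^\pm)=-\mu/2$. Continue it outward by these constants. If $\mu>0$, we obtain a fast upper jet. If $\mu<0$, then $S_N>0$ because $F(0,z)<0$, and we obtain a slow lower jet. Hence $\mu_N\to0$.

A subsequence of $S_N$ converges to a solution $S$ of (7). It takes values in $[0,1]$: for each $b\notin[0,1]$ the sign of $F(b,z)$ is independent of $z$, and it is nonzero for all but at most two such $b$. It has limits $m^\pm$, since $F\to F^\pm$ exponentially.

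Each value between $s^-$ and $m^-$ is crossed by $S_N$ in the direction from $s^-$ to $m^-$, at points tending to $-\infty$. So $(m^--s^-)F^-\ge0$ between them, which is Oleinik's condition. The right side is the same. ∎

## 4. Three lemmas

**Lemma 8.** *Let $u\in\mathcal L$ satisfy $u_t\ge f_{\min}(-u_x)$ a.e.*

(a) *If $u(x,t)=u_0(x)$ for some $t>0$, then $x$ is dry.*

(b) *No time-independent function $\omega=-r^\pm x$ (for $\pm x\ge0$) with $r^->0$ is a lower jet of $u$.*

*Proof.* We claim that for each $r\in(0,1)$ there is $M_r$ such that

$$u(x,t+M_r\ell)\ge u(x-\ell,t)-r\ell. \tag{9}$$

Suppose $u(x,t+\tau)<u(x-\ell,t)-r\ell$. At each time in $[t,t+\tau]$, we then have $-u_x\ge r/2$ on a subset of $[x-\ell,x]$ of measure at least $r\ell/2$. On the other hand, $u$ increases by at most $\ell$ at each point of this interval. Integrating $u_t$ gives $\tau(r\ell/2)f_{\min}(r/2)\le\ell^2$, which proves (9).

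If $x$ is not dry, there are $r>0$ and arbitrarily small $\ell$ with $u_0(x-\ell)\ge u_0(x)+2r\ell$. This proves (a). For (b), apply (9) with $r<r^-$ and $t=t_0-M_r\ell$. It gives $0\ge(r^--r)\ell-o(\ell)$, which is impossible. ∎

Call a wedge *$\eta$-fast* (or *$\eta$-slow*) if it is fast (or slow) for all parameters within $\eta$ of $(c^-,c^+,h)$. In a chart, define the wedge with corner on the shock:

$$\Omega(x,\gamma)=\sigma(\gamma)-r^\pm(x-\gamma)\quad\text{for }\pm(x-\gamma)\ge0.$$

**Lemma 9.** *Let $u_n$ be subsolutions, possibly for different data, with $\eta$-charts $(B,\sigma_n)$ having the same states. Suppose $u_n\to u$ and $\sigma_n\to\sigma$ locally uniformly, and $(x_0,u(x_0,t_0))=(x_0,\sigma(x_0))\in B$. If $(r^-,r^+,v)$ is $\eta$-fast, it is impossible that*

$$u(x,t)\le\Omega\big(x,x_0+v(t-t_0)\big)+o(|x-x_0|+|t-t_0|)\quad\text{for }t\le t_0. \tag{10}$$

*The symmetric statement holds for supersolutions and $\eta$-slow wedges.*

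*Proof.* Slightly increase $r^-$ and decrease $r^+$ and $v$. The wedge remains $\eta$-fast. Now (10) holds near $(x_0,t_0)$ without the error term, and strictly except at that point.

Let $\gamma_n(t)$ be the least $\gamma$ such that $u_n(\cdot,t)\le\Omega_n(\cdot,\gamma)$ on a fixed small interval around $x_0$. This function is Lipschitz and nondecreasing. For $t_1<t_0$ close to $t_0$ and large $n$, the contact points are interior and

$$\gamma_n(t_0)-\gamma_n(t_1)>v(t_0-t_1).$$

So $\gamma_n'>v$ on a set of positive measure. For a.e. time in this set, $\sigma_n'(\gamma_n)$ exists and equals $h(\zeta_n^-,\zeta_n^+)$, because a Lipschitz function has zero derivative a.e. on the preimage of a null set.

If contact occurs at the corner, $(r^-,r^+,\gamma_n')$ is a fast upper jet of $u_n$. Otherwise the contact point lies strictly on one side of the shock, and the corresponding plane $(r^\pm,\gamma_n'(r^\pm+\sigma_n'))$ is a fast upper jet. Both are impossible.

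For supersolutions we obtain $\gamma_n'<v$ on a set of positive measure. Lemma 8(b) excludes $\gamma_n'=0$, and the rest of the argument is the same. ∎

The next lemma is uniform as $v\to0$. This is what allows small saturations.

**Lemma 10.** *Given $c^->c^+$ and $\delta>0$, there is $\eta>0$ with the following property. Let $v,r^\pm>0$ satisfy $f(r^\pm,c^\pm)=v(r^\pm+h)$, and consider all $\tilde r^\pm$ with $|\log(\tilde r^\pm/r^\pm)|\le\eta$. Either all wedges $(\tilde r^-,\tilde r^+,(1+\delta)v)$ are $\eta$-fast, or all wedges $(\tilde r^-,\tilde r^+,v/(1+\delta))$ are $\eta$-slow.*

*Proof.* Fix a small $\nu\ll\delta$. By (H2), choose $N$ such that $|f(s,c^\pm)-f(s,C(z))|\le\nu f(s,C(z))$ for all $s$ and $\pm z\ge N$. Choose $s_*$ with $f_{\max}(s_*)=vh$. Then $0<s_*<r^\pm$.

Put $S=r^-$ for $z\le-N$. Solve $\mathcal E[S]=0$ on $[-N,N]$, but keep $S$ constant once it reaches $s_*$. After $N$, join $S(N)$ to $r^+$ by a very steep linear ramp, and continue by $r^+$.

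If $S(N)\le r^+$, then $\mathcal E[S]\ge-\nu f(S,C)$ a.e. If $S(N)>r^+$, the solution was never stopped and $\mathcal E[S]\le\nu f(S,C)$.

The differential equation gives $v(S+h)\le1$. Also $vh\le M_0f(S,C)$, since $S\ge s_*$. Hence, off the ramp,

$$v(1+S+|S'|)\lesssim f(S,C),$$

uniformly in $v$ and $r^\pm$.

Replace $S$ by $e^\chi S$, where $|\chi|,|\chi'|\le\eta$ and $\chi=\log(\tilde r^\pm/r^\pm)$ near $\pm\infty$. Perturb $(c^\pm,h)$ by at most $\eta$. By the last estimate and (H2), each term of $\mathcal E$ changes off the ramp by at most $\nu f(S,C)$, once $\eta$ is small. On the ramp, the derivative term still dominates.

Multiplying $v$ by $1+\delta$ in the first case, or dividing it by $1+\delta$ in the second, gives the required strict inequality. ∎

## 5. The comparison principle

**Theorem 11.** *Assume (D). If $u\in\mathcal L$ is a subsolution and $w\in\mathcal L$ a supersolution, then $u\le w$. Under (M), only the plane conditions are needed.*

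*Proof.* Apply the classical comparison theorem [4] for $u_t=f_{\max}(-u_x)$. By (8), it gives

$$u(x,t)\le w(x,M_0t). \tag{11}$$

Fix $R$ and $\delta\in(0,1)$. Take $\beta,\nu>0$ sufficiently small compared with $\delta$. Define

$$\mathcal V=\{(x,t,t'):x<R,\ u(x,t)>w(x,t')\},$$

$$\Psi=t'-(1+\delta)t-\delta t^2-\beta(R-x).$$

It suffices to prove $\Psi\le0$ on $\mathcal V$. Indeed, if $u(x,t)>w(x,t)$, then $(x,t,t')\in\mathcal V$ for some $t'>t$ and any $R>x$, and $\Psi>0$ there for small $\delta,\beta$.

Suppose $\sup_{\mathcal V}\Psi>0$. Let $T_u(x)=\sup\{t:u(x,t)=u_0(x)\}$, and define $T_w$ likewise. There are at most countably many dry points where $c_0$ jumps. Choose $m\in(0,\sup_{\mathcal V}\Psi)$ different from $\Psi(x,T_u(x),T_w(x))$ at each such point where both times are finite.

**Step 1: the leftmost violation.** By (11), $t'<M_0t$ on $\mathcal V$, so $\mathcal V\cap\{\Psi>m\}$ is bounded. Let $x_0$ be the infimum of $x$ on this relatively open set. Then $\Psi\le m$ on $\mathcal V\cap\{x\le x_0\}$.

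Let $m'\ge m$ be the upper limit of $\Psi$ on $\mathcal V$ as $x\downarrow x_0$. Choose points

$$Q_j=(x_j,t_j,t_j')\in\mathcal V,\qquad Q_j\to(x_0,t_0,t_0'),\qquad m<\Psi(Q_j)\to m'.$$

Both limit times are positive. Moreover $u(x_0,t_0)=w(x_0,t_0')=:p_0$, since otherwise we could increase $t_0'$ and get $\Psi>m$ at $x_0$.

Put $P_0=(x_0,p_0)$. We describe the medium seen by the two graphs for $x>x_0$.

- If $P_0$ is a jump point, use the one-sided chart of Lemma 3(e).
- If $I(P_0)$ is a single point, $I$ is close to that value near $P_0$.
- Otherwise $P_0\in\Gamma$. By Lemma 8, $x_0$ is dry, and $c_0$ jumps there.

In the third case $t_0<T_u(x_0)$. For if $t_0=T_u$, then $(x_0,t,t')\in\mathcal V$ for all $t>T_u$ and finite $t'\le T_w$. So $T_w<\infty$ and

$$m\ge\Psi(x_0,T_u,T_w)\ge m'\ge m,$$

contrary to the choice of $m$. Thus $u\le p_0$ for $x\ge x_0$ and $t$ near $t_0$, and $w<p_0$ at the corresponding points of $\mathcal V$. By Lemma 3(c), $I$ is close to $c_0(x_0+)$ at all these points with $x>x_0$.

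In the last two cases, let $c^-=c^+$ be the limiting value, and put $h=1$ and $\Theta(p)=p$. In the first case put $\Theta=h\sigma^{-1}$. Take $\eta$ from Lemma 10, applied with $\delta/5$, and choose the chart so fine that it is an $\eta$-chart with $|\log\Theta'|\le\eta$. We may decrease $\eta$ further.

Near the points under consideration, define $X_1(y,t)$ and $X_2(y,t')$ by

$$hX_1-\Theta(u(X_1,t))=y=hX_2-\Theta(w(X_2,t')).$$

They are Lipschitz, nondecreasing in time, and bi-Lipschitz increasing in $y$. In the jump case the shock is $y=0$.

Put $V(r,k)=f(r,k)/(r+h)$. In a sufficiently small neighbourhood, (8) and (H2) give the following. If $X_1$ has an upper tangent plane, or $X_2$ a lower one, with slopes $(1/(r+h),v)$, then respectively

$$v\le(1+\nu)V(r,c^\pm),\qquad (1+\nu)v\ge V(r,c^\pm)\qquad\text{for }\pm y>0. \tag{12}$$

At $y=0$ the same holds with the maximum, respectively minimum, of $V(r,k)$ over $k\in[c^+,c^-]$.

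To see this, note that such a plane corresponds to the plane $(r,v(r+h))$ for $\Theta(u)$ or $\Theta(w)$. For smooth $\Theta$, the claim follows from the chain rule. For Lipschitz $\Theta$, mollify and use the stability of viscosity inequalities.

**Step 2: doubling the time variable.** Use $x=X_2(y,t')$ in place of $y$, and put $d=X_1(y,t)-X_2(y,t')$. Then $d>0$ exactly on $\mathcal V$.

Take $\rho\ll\delta$ small. Choose $\rho'<\rho$ so that $\Psi<m'+\rho^2/4$ on $\mathcal V\cap\{x\le x_0+\rho'\}$. Fix a large $j$ and consider

$$\Phi=\Psi-(t-t_j)^2-(t'-t_j')^2+\theta\log d+\theta\log(x_0+\rho'-x)$$

on the part of $\mathcal V$ where $x_0\le x<x_0+\rho'$ and $|t-t_j|,|t'-t_j'|\le\rho$.

For small $\theta>0$ we have $\Phi(Q_j)>\max(m,m'-\rho^2/4)$. Both logarithms are negative, so $\Phi$ has an interior maximum $(\bar x,\bar t,\bar t')$. Let $\bar y$ be the corresponding value of $y$. Below, $\Delta$ denotes increments from this point.

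As a smooth function of $(X_1,X_2,t,t')$, $\Phi$ has there the partial derivatives

$$\mu=\theta/d,\qquad -\mu'\le-\mu+\beta,\qquad -(1+\delta+2\delta\bar t+O(\rho)),\qquad 1+O(\rho).$$

Since $X_2$ is nondecreasing in $t'$, maximality forces $\mu'>0$. Write the last two derivatives as $-\mu v_1$ and $\mu'v_2$, so that $v_1,v_2>0$. Taylor's formula gives

$$\mu(\Delta X_1-v_1\Delta t)-\mu'(\Delta X_2-v_2\Delta t')\lesssim\Delta y^2+\Delta t^2+\Delta t'^2. \tag{13}$$

In particular $v_2$ is at most the Lipschitz constant of $X_2$ in time, hence at most $2/h$. With $\lambda=\mu'/\mu$, we obtain

$$v_1\ge(1+\tfrac34\delta)\lambda v_2,\qquad \lambda^{-1}\le1+2\beta v_2,\qquad v_1\ge(1+\tfrac12\delta)v_2. \tag{14}$$

For a large constant $M$, define

$$\alpha_1(y)=\max_{\Delta t}(\Delta X_1-v_1\Delta t-M\Delta t^2),$$

$$\alpha_2(y)=\min_{\Delta t'}(\Delta X_2-v_2\Delta t'+M\Delta t'^2),$$

where the increments range over a small closed interval around $0$. By (13), these Lipschitz functions vanish at $\bar y$ and satisfy

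$$\alpha_1\le\lambda\alpha_2+O(\Delta y^2). \tag{15}$$

At $\bar y$ the only optimizers are $\Delta t=\Delta t'=0$, so the optimizers tend to $0$ as $y\to\bar y$. Consequently, an upper tangent line of $\alpha_1$ satisfies (12) with speed $v_1+o(1)$. A lower tangent line of $\alpha_2$ satisfies it with speed $v_2+o(1)$.

**Step 3: a separating wedge.** By (15), there are points $y_i\downarrow\bar y$ where both functions are differentiable and $\alpha_1'\le\lambda\alpha_2'+o(1)$. Along a subsequence, these derivatives tend to $1/(s_1+h)$ and $1/(s_2+h)$, with $s_1,s_2\ge0$.

Omit from the notation the concentration on this side of $\bar y$. We have $s_2+h\le\lambda(s_1+h)$ and

$$v_1(s_1+h)\le(1+\nu)f(s_1),\qquad f(s_2)\le(1+\nu)v_2(s_2+h). \tag{16}$$

The first inequality of (14) gives $f(s_2)<f(s_1)$. Hence $s_2<s_1$.

On the left of $\bar y$ we similarly obtain (16) with $s_2+h\ge\lambda(s_1+h)$. Then $s_1-s_2\le2\beta v_2(s_2+h)$. If $s_1\ge s_2$, this implies

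$$f(s_1)\le(1+\nu+2L\beta)\,v_2(s_1+h),$$

which contradicts (14) and (16). So on the left $s_1<s_2$.

Put $v=\sqrt{v_1v_2}$. Then $v_1\ge(1+\delta/5)v$ and $v_2\le v/(1+\delta/5)$. On each side, (16) gives $V(s_1)>v>V(s_2)$. Choose $r^\pm$ strictly between $s_1$ and $s_2$ with $V(r^\pm)=v$, and set

$$b(y)=\frac{\Delta y}{r^\pm+h}\quad\text{for }\pm\Delta y\ge0.$$

By (12), $\alpha_1-b$ has no local maximum in a punctured neighbourhood of $\bar y$. For large $i$ its derivative at $y_i>\bar y$ is negative. So its maximum on $[\bar y,y_i]$ is attained at $\bar y$. The same reasoning applies on the left, and to minima of $\alpha_2-b$. Thus $\alpha_1\le b\le\alpha_2$ near $\bar y$, that is,

$$\Delta X_1\le b+v_1\Delta t+M\Delta t^2,\qquad \Delta X_2\ge b+v_2\Delta t'-M\Delta t'^2. \tag{17}$$

**Step 4: contradiction.** Suppose first that the same concentration is used on both sides of $\bar y$, or that (M) holds. Then the maximum and the minimum in (12) at $\bar y$ each coincide with one of the two one-sided functions $V$.

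If $b$ is concave, both its linear pieces give upper tangent planes of $X_1$. One of them yields $v_1\le(1+\nu)v$. If $b$ is convex, both give lower tangent planes of $X_2$, and one yields $(1+\nu)v_2\ge v$. Each is a contradiction. Only plane conditions have been used so far.

It remains to treat $\bar y=0$ in the jump case. Put $\gamma(t)=X_1(0,\bar t)+v_1\Delta t+M\Delta t^2$. The first inequality in (17) says

$$\Theta(u(x,t))\le\Theta(\sigma(\gamma(t)))-r^\pm(x-\gamma(t)).$$

Since $|\log\Theta'|\le\eta$, $u$ satisfies (10) for the wedge $(e^\eta r^-,e^{-\eta}r^+,(1+\delta/5)v)$. Likewise $w$ satisfies the reverse inequality for $(e^{-\eta}r^-,e^\eta r^+,v/(1+\delta/5))$.

By Lemma 10, the first wedge is $\eta$-fast or the second is $\eta$-slow. Either contradicts Lemma 9, applied to a constant sequence. ∎

## 6. Proof of Theorem 1

**Uniqueness.** Theorem 11 determines $u$, hence $s$. Proposition 4 determines $c$.

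**Closedness.** For fixed data, a locally uniform limit of subsolutions is a subsolution, and likewise for supersolutions. Indeed, (8) passes to the limit by Lemma 3(b). At regular jump points, the wedge conditions follow from Lemmas 3(e) and 9.

The remaining jump points affect only countably many times. An upper wedge jet can occur only at the first time that $u(x_0,\cdot)$ equals $p_0$, and a lower one only at the last.

The same argument applies to solutions with converging data. Their limit satisfies $u_t\ge f_{\min}(-u_x)$, so by Lemma 8 it meets $\Gamma$ at positive times only at dry points, where Lemma 3(b) applies.

**Continuous dependence.** By compactness, closedness and Theorem 11, $u^n\to u$ locally uniformly. This gives the convergence of $s^n$ in (3). By (D) and Lemma 3(d), $I(x,u)$ is a single point for a.e. $(x,t)$. Lemma 3(b) then gives $c^n\to c$ a.e.

**Existence.** A time-independent function has no fast upper jet, so $u_0$ is a subsolution. The maximum of two subsolutions is a subsolution. By compactness of $\mathcal L$ and closedness, the supremum $u$ of all subsolutions is therefore a subsolution. We show that it is a supersolution.

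Suppose $u$ has a slow lower wedge jet $(r^-,r^+,v)$ at $(x_0,t_0)$, at a regular jump point. Since $u_x\ge-1$, we have $r^-\le1$. We may also assume $r^+\le1$: otherwise replace $r^+$ by $1$ and the profile by $\min(S,1)$.

For small $\iota>0$, let $\Omega$ have slopes $r^--\iota$ and $\min(r^++\iota,1)$. Put

$$\varphi(x,t)=\Omega\big(x,\ x_0+(v+\iota)\min(t-t_0,0)+\theta\big)$$

on the strip $|x-x_0|\le\rho$, $t\ge t_0-\tau$. If $r^+=1$, extend the strip to $x=+\infty$.

Choose $0<\theta\ll\tau\ll\rho\ll1$. The jet inequality and the bounds $u_x\ge-1$, $u_t\ge0$ give $\varphi<u$ on the boundary of the strip. However, $\varphi(x_0,t_0)>u(x_0,t_0)$.

For a.e. $t<t_0$, $\varphi$ has a slow tangent at every point where $\varphi\ge u$. Near $x_0$ this follows from the chart and the openness of slowness. On the unbounded part of the strip it follows from $\varphi_t<1=f(1,k)$. For $t>t_0$, $\varphi$ is independent of time.

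By Lemma 6, replacing $u$ with $\max(u,\varphi)$ on the strip gives a larger subsolution in $\mathcal L$. This is a contradiction.

A slow lower plane jet $(r,q)$ has $0<r\le1$ and $0\le q<1$. It is excluded in the same way. Use the same perturbed slopes around the fixed corner $x_0$, round off that corner, and move the graph vertically with speed $q+\iota$ until time $t_0$. Hence $u$ is a supersolution.

Put $s=-u_x$ and $c=\zeta(x,u)$. Since $I(x,u)=\{c\}$ a.e., (8) gives $u_t=f(s,c)$ a.e. By Proposition 4, $(s,c)$ is an admissible solution.

**Injection problem.** The boundary conditions are

$$u(0,t)=u_b(t):=\int_0^tf(s_b,c_b),\qquad \psi(0,t)=\int_0^tc_bf(s_b,c_b).$$

Replace the left half of $\Gamma$ by the half-line $\{x=0,\ p\ge0\}$ carrying these values of $\psi$. Extend them by a constant if $u_b$ is bounded. On this half-line the analogue of (5) is $\hat k-c_b$, and the arguments of Sections 2–4 apply at all points with $x>0$.

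In Theorem 11, the case $x_0=0$ is impossible, because $t_0'>t_0$ and $u_b$ is strictly increasing. For existence, start from $\max(u_0(x),u_b(t)-x)$. It has the correct boundary values and is a subsolution by Lemma 6. The rest is unchanged. ∎

## 7. Proof of Theorem 2

We need an elementary estimate of Sturm type.

**Lemma 12.** *Let $W\in C^1(\mathbb R\times[t_1,t_2])$, with $W_x\le0$ for $x\le-N$ and $W_x\ge0$ for $x\ge N$. Suppose $W_t\le0$ at local maxima in $x$, and $W_t\ge-e(t)$ at local minima, where $e\ge0$ is continuous. Then*

$$Q(t)=\max_{x_1\le x_2\le x_3}\big[W(x_2,t)-\max(W(x_1,t),W(x_3,t))\big]$$

*satisfies $Q(t_2)\le Q(t_1)+\int_{t_1}^{t_2}e$.*

*Proof.* The function $Q$ is continuous and nonnegative. If $Q(t)>0$, choose a maximizing triple in which $x_1$ and $x_3$ minimize $W$ on the two half-lines determined by $x_2$. They are local minima, and $x_2$ is a local maximum. Using this triple at earlier times shows that the upper left derivative of $Q$ is at most $e(t)$. The same bound is trivial if $Q(t)=0$. ∎

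Write $q=f-\varepsilon_1As^n_x$. The viscous potentials satisfy

$$u^n_x=-s^n,\quad u^n_t=q,\quad \psi^n_x=-c^ns^n-a(c^n),\quad \psi^n_t=c^nq-\varepsilon_2c^n_x.$$

Also

$$u^n_t=f(-u^n_x,c^n)+\varepsilon_1Au^n_{xx},\qquad (s^n+a'(c^n))c^n_t+qc^n_x=\varepsilon_2c^n_{xx}. \tag{18}$$

**Step 1: compactness.** The $u^n$ are 1-Lipschitz in $x$. Comparison with parabolas gives

$$|u^n(x,t+\tau)-u^n(x,t)|\lesssim\tau+\sqrt{\varepsilon_1\tau}.$$

Pass to a locally uniform limit $u$. It satisfies $f_{\min}(-u_x)\le u_t\le f_{\max}(-u_x)$ in the viscosity sense. So $u\in\mathcal L$, and Lemma 8 applies.

Multiply $s^n_t+q_x=0$ by $\varepsilon_1s^n\chi^2$, where $\chi$ is a cutoff. This gives

$$\iint\chi^2\frac{q(q-f)}A\lesssim\varepsilon_1\iint\big(|\chi\chi_t|+|q\chi\chi_x|\big).$$

Hence $q$ is bounded in $L^2_{loc}(\{t>0\})$.

**Step 2: comparison with centred waves.** Suppose the graph of $u^n(\cdot,t)$ passes above a point $V=(y,p)$, at height $d(t)=u^n(y,t)-p>0$. Put

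$$W=\psi^n-\Lambda((x,u^n)-V),\qquad k=\hat k((x,u^n)-V).$$

Then

$$W_x=(k-c^n)s^n+a(k)-a(c^n),\qquad W_t=(c^n-k)q-\varepsilon_2c^n_x. \tag{19}$$

The function $k$ increases from $0$ to $1$ within $y\le x\le y+d/a'(1)$, with Lipschitz constant $O(1/d)$. At a critical point of $W$ in $x$ we have $c^n=k$, so the term containing $q$ vanishes. At a local maximum $c^n_x\ge0$, and at a local minimum $c^n_x\lesssim1/d$. Thus $W$ satisfies the hypotheses of Lemma 12 with

$$e(t)\lesssim\varepsilon_2/d(t). \tag{20}$$

If instead the graph passes below a point $P$ at depth $d$, use $W=\psi^n+\Lambda(P-(x,u^n))$. Formula (19) still holds, with $k=\hat k(P-(x,u^n))$ now decreasing from $1$ to $0$. At a maximum in $x$ we get $W_t\lesssim\varepsilon_2/d$.

**Step 3: the second potential.** We claim that

$$\psi^n\to Z(x,u)\quad\text{locally uniformly}. \tag{21}$$

Take $V=\Gamma(y)-(0,\theta)$ with $\theta>0$. Since $0\le c_0^n\le1$, initially $\min_xW\ge\psi_0(y)-\theta-o(1)$. By (20), this persists on bounded time intervals. Let $n\to\infty$, then $\theta\downarrow0$, and maximize over $y$. This gives the lower bound in (21).

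For the upper bound at $(x_0,t_0)$, take $P=(x_0,u(x_0,t_0)+\theta)$ and the second choice of $W$. By (4), initially $\max_xW=Z(P)+o(1)$. Up to time $t_0$ this maximum increases by $o(1)$. Let $n\to\infty$ and $\theta\downarrow0$. Both arguments allow points $(x_n,t_n)\to(x_0,t_0)$, so the convergence is locally uniform.

**Step 4: there are no spikes.** Let $t_0>0$, $P_0=(x_0,u(x_0,t_0))$ and $k_0>\max I(P_0)$. We claim that on some rectangle $J\times J'$ around $(x_0,t_0)$,

$$\int_{J'}\max_{x\in J}\,(c^n-k_0)^+\,dt\to0. \tag{22}$$

The same holds for $(k_0-c^n)^+$ when $k_0<\min I(P_0)$; in that proof, left and right are exchanged in the uses of Lemma 12. We may assume $k_0<1$.

*Case $P_0\in D$.* Choose $V_0=(y,p)\in D$ with

$$\max I(P_0)<\hat k(P_0-V_0)<k_0.$$

Then $u_0(y)<p<u(y,t_0)$. On a small rectangle $\mathcal R$ around $(x_0,t_0)$, for $V$ near $V_0$ and large $n$, the function $k$ lies between $\zeta^-(x,u)$ and $k_0$, with uniform gaps.

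Fix $T>t_0$. Averaging over a small interval around $p$, we find $p_n$ in that interval with

$$\int_0^T\frac{dt}{\varepsilon_2+|u^n(y,t)-p_n|}\lesssim\log\frac1{\varepsilon_2}.$$

Use $V=(y,p_n)$, and start at the last time before $\mathcal R$ at which $d(t)=\varepsilon_2$. At that time $W$ is monotone on each side of an interval of length $O(\varepsilon_2)$, so $Q\lesssim\varepsilon_2$. Lemma 12 and (20) give

$$Q(t)\lesssim\ell:=\varepsilon_2\log(1/\varepsilon_2)$$

at all times of $\mathcal R$.

By (21), $W$ is uniformly close to $Z(x,u)-\Lambda((x,u)-V)$, whose $x$-derivative on $\mathcal R$ has a positive lower bound. Take $x_2<x_3$ in a smaller rectangle and $x_1$ on the left side of $\mathcal R$. Then $W(x_2)-W(x_1)$ is bounded below by a positive constant, so the bound on $Q$ forces $W(x_2)-W(x_3)\lesssim\ell$.

By (19), every $x$-interval in the smaller rectangle on which $c^n\ge k_0$ therefore has length $O(\ell)$. Put $G=(c^n-k_0)^+$. Each point is within $O(\ell)$ of a zero of $G$, so

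$$\|G\|_2\lesssim\ell\|G_x\|_2,\qquad \int\max_xG^2\,dt\lesssim\ell\|G_x\|_2^2. \tag{23}$$

Here and below, the left side is taken on a slightly smaller rectangle than the right side.

Multiplying the second equation of (18) by $G$ gives

$$\partial_t\Big(\tfrac12s^nG^2+\int_0^{c^n}a'(r)(r-k_0)^+dr\Big)+\partial_x\big(\tfrac12qG^2\big)=\varepsilon_2\big(\tfrac12G^2\big)_{xx}-\varepsilon_2G_x^2.$$

With a cutoff and the $L^2$ bound on $q$, this yields

$$\varepsilon_2\|G_x\|_2^2\lesssim\|G\|_2. \tag{24}$$

Now apply (24) and (23) alternately on nested rectangles, starting from $G\le1$:

$$\|G_x\|_2^2\lesssim\varepsilon_2^{-1},\qquad \|G\|_2\lesssim\ell\varepsilon_2^{-1/2},\qquad \|G_x\|_2^2\lesssim\ell\varepsilon_2^{-3/2}.$$

Therefore

$$\int\max_xG^2\,dt\lesssim\ell^2\varepsilon_2^{-3/2}\to0,$$

which proves (22).

*Case $P_0\in\Gamma$.* Here $x_0$ is dry. Choose $k_1$ with $\max I(P_0)<k_1<k_0$. For small $\rho$ and large $n$, we have $c_0^n\le k_1$ on $|x-x_0|\le\rho$. Also $\max I(x,u)\le k_1$ there for $t\le t_0+\rho$.

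Let $W=\psi^n-k_0u^n+a(k_0)x$, which satisfies (19) with $k=k_0$. Its limit has $x$-derivative at least some $b>0$ on this rectangle. The limit is constant on $\{x_0\}\times[0,t_0]$, and we normalize this constant to be $0$. So for large $n$, and up to a fixed time slightly beyond $t_0$,

$$\pm W(x_0\pm\rho,t)>b\rho/2.$$

Let $H$ be smooth and nondecreasing, with $H'>0$ exactly on $(-b\rho/4,b\rho/4)$. Extend $H(W)$ by constants outside $|x-x_0|\le\rho$. It satisfies Lemma 12 with $e=0$, and it is initially nondecreasing in $x$. Thus $Q\equiv0$.

Since $H(W)$ takes its least value at the left end, it stays nondecreasing in $x$. By (19), $c^n\le k_0$ in a fixed neighbourhood of $(x_0,t_0)$. This proves (22).

**Step 5: identification of the limit.** Suppose $u-\varphi$ has a strict local maximum at $(x_0,t_0)$, with $\varphi$ smooth. Fix $\iota>0$. By Step 4, on a small rectangle,

$$e_n(t)=\max_x\big(\operatorname{dist}(c^n(x,t),I(P_0))-\iota\big)^+\to0\quad\text{in }L^1.$$

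So $u^n-\varphi-L\int_{t_0}^te_n$ has local maxima converging to $(x_0,t_0)$. At these points, (18) gives

$$\varphi_t\le\max_{k\in I(P_0)}f(-\varphi_x,k)+L\iota+O(\varepsilon_1).$$

Minima are treated in the same way. Hence $u$ satisfies (8).

Since $I(x,u)$ is a single point a.e., Step 4 also gives $c^n\to\zeta(x,u)$ in $L^1_{loc}$. As in Section 6, the limit is a weak solution satisfying (6). Condition (M) has not been used so far.

Under (M), Theorem 11 shows that $u$ is the potential of the admissible solution. So the whole sequence converges in the sense (3).

**Step 6: strong convergence of $s$.** This is the standard compensated compactness argument. The second equation of (18) does not increase total variation, so under the additional assumptions $c^n_x$ is bounded in $L^1_{loc}$.

For $E\in C^2$, put $F(s,c)=\int_0^sE'(r)f_s(r,c)\,dr$. Then

$$E(s^n)_t+F(s^n,c^n)_x=\varepsilon_1(E'As^n_x)_x-\varepsilon_1E''A(s^n_x)^2-c^n_x\int_0^{s^n}E''(r)f_c(r,c^n)\,dr.$$

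The choice $E=s^2$ bounds $\varepsilon_1(s^n_x)^2$ in $L^1_{loc}$. By Murat's lemma, all these entropy productions are compact in $H^{-1}_{loc}$.

Since $c^n$ converges strongly, the div–curl lemma gives, at a.e. point, Tartar's commutation relations for the scalar flux $f(\cdot,c(x,t))$. These force the Young measure of $s^n$ to be supported in an interval where that flux is affine [16]. It is therefore a Dirac mass, and $s^n\to s$ in $L^1_{loc}$. ∎
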